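\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,theorem}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\operatorname{\mathbb{E}}}
\newcommand{\PP}{\operatorname{\mathbb{P}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tb}{\widetilde{b}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vare}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\proofend}{\hfill\mbox{$\Box$}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\theoremstyle{change} \theorembodyfont{\em}
\newtheorem{Lem}{Lemma.}[section]
\newtheorem{Thm}[Lem]{Theorem.}
\newtheorem{Def}[Lem]{Definition.}
\theorembodyfont{\rm}
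\newtheorem{Rem}[Lem]{Remark.}

\begin{document}

\begin{center}
{\bfseries\Large A short proof of the SDE representation of multi-type\\[2mm]
 continuous state branching processes with immigration}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The theorem of Barczy, Li and Pap, which represents a multi-type continuous
state branching process with immigration as the pathwise unique strong solution
of a stochastic differential equation with jumps, is derived from It\^o's
formula and a single stability inequality.
\end{abstract}

\section{Introduction}

Branching processes with a continuous state space go back to Ji\v{r}ina
\cite{Jir}. Kawazu and Watanabe \cite{KW} added immigration, and the resulting
processes are called CBI processes. Their multi-type versions belong to the
affine processes characterized by Duffie et al.\ \cite{DFS}. Dawson and Li
\cite{DL} obtained single-type CBI processes as strong solutions of stochastic
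differential equations (SDEs) with jumps, see also Fu and Li \cite{FL}. Ma
\cite{Ma} treated two types with a special immigration mechanism. Barczy, Li and
Pap \cite[Theorem 4.6]{BLP} settled the general multi-type case.

The proof in \cite{BLP} starts from a CBI process and views it as an immigration
superprocess. The martingale characterization of superprocesses and two
representation theorems then give a weak solution on an enlarged probability
space. A comparison theorem gives pathwise uniqueness, and a Yamada--Watanabe
theorem for SDEs with jumps, proved in a separate paper \cite{BLP2}, turns the
weak solution into a strong one. Friesen et al.\ \cite{FJR}, who extend the
representation to affine processes, take the CBI part from \cite{BLP}. For
related systems, Xi and Zhu \cite{XZ} also pass through weak existence and
\cite{BLP2}. Jiao and Kolliopoulos \cite{JK} use monotone approximations, which
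rest on the existence theorem of \cite{FL} and on a scalar comparison theorem.

Our purpose is to prove the theorem of \cite{BLP} in full, using only It\^o
calculus and Gronwall's inequality. The observation behind the proof is that the
computation needed for comparison also gives existence, if it is carried out for
approximate solutions.

Section \ref{sec_CBI} fixes the parameters and the definition of a CBI process.

Section \ref{sec_weak} introduces the SDE. One application of It\^o's formula
shows that each non-negative solution is a CBI process, see Theorem
\ref{thm_law}.

Section \ref{sec_strong} contains the stability inequality, Lemma
\ref{lem_stab}. It bounds the positive part of the difference of two approximate
solutions by the errors with which they satisfy the equation. For two exact
solutions it gives comparison and pathwise uniqueness. For two Euler
approximations it shows that these form a Cauchy sequence. For their limit and
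the zero process it shows that the limit is non-negative. The main result,
Theorem \ref{thm_main}, follows; it contains Theorem 3.7, Lemma 4.2 and Theorem
4.6 of \cite{BLP}.

In Section \ref{sec_moment} the same inequality removes the moment assumptions
on the immigration and on the initial value.

We close with the origin of the ideas used. The smoothing of $x^+$ is due to
Yamada and Watanabe \cite{YW}, and its use for branching jumps follows
\cite{FL,Ma,BLP}. Yamada \cite{Yam} constructed one-dimensional diffusions
directly by applying this smoothing to polygonal approximations. Gy\"ongy and
R\'asonyi \cite{GR} and Li and Taguchi \cite{LT} used it to estimate the error of
Euler schemes. Closest to our existence argument is the work of Alfonsi and
Szulda \cite{AS} on one-dimensional Volterra equations with jumps; their
approximations rely on known existence results for non-negative SDEs. Bounding
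the distance of two points by their errors in a fixed point equation is the
device of Palais' proof \cite{Pal} of the contraction principle. The exponential
martingale of Section \ref{sec_weak} is standard for affine processes, see, e.g.,
Filipovi\'c and Mayerhofer \cite{FM}. What we add is a one-sided inequality for
the multi-type equation from which existence, non-negativity, uniqueness and
comparison all follow. As a result, the proof needs no superprocess, martingale
problem, tightness argument, representation theorem or Yamada--Watanabe theorem,
and no earlier result on SDEs, not even in dimension one.

\section{Multi-type CBI processes}\label{sec_CBI}

We write $\RR_+=[0,\infty)$ and $U_d=\RR_+^d\setminus\{0\}$, and
$e_1,\dots,e_d$ is the standard basis of $\RR^d$. For $x\in\RR^d$, the Euclidean
norm is $\|x\|$, and $|x|=\sum_i|x_i|$. Inequalities between vectors and the
positive part $x^+$ are taken coordinatewise. Time integrals $\int_s^t$ are over
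$(s,t]$.

\begin{Def}\label{def_adm}
The parameters $(d,c,\beta,B,\nu,\mu)$ are admissible if $d\in\NN$,
$c,\beta\in\RR_+^d$, the matrix $B=(b_{i,j})\in\RR^{d\times d}$ has non-negative
off-diagonal entries, and $\nu$ and $\mu=(\mu_1,\dots,\mu_d)$ are Borel measures
on $U_d$ with
\begin{equation}\label{adm}
 \int(1\wedge\|z\|)\,\nu(\dd z)<\infty,\qquad
 \int\Bigl(\|z\|\wedge\|z\|^2+\sum_{i\ne j}z_i\Bigr)\mu_j(\dd z)<\infty,
 \quad j=1,\dots,d.
\end{equation}
\end{Def}

Admissible parameters are fixed from now on. The letter $C$ denotes finite
constants that depend only on them and may change from line to line. The moment
condition of \cite{BLP} is
\begin{equation}\label{moment}
 \int\|z\|\one_{\{\|z\|\geq1\}}\,\nu(\dd z)<\infty;
\end{equation}
we assume it only where we say so. The branching and immigration mechanisms are,
for $\lambda\in\RR_+^d$,
\begin{align*}
 \varphi_j(\lambda)&=c_j\lambda_j^2-\langle Be_j,\lambda\rangle
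  +\int\bigl(\ee^{-\langle\lambda,z\rangle}-1+\lambda_j(1\wedge z_j)\bigr)
   \mu_j(\dd z),\\
 \psi(\lambda)&=\langle\beta,\lambda\rangle
  +\int\bigl(1-\ee^{-\langle\lambda,z\rangle}\bigr)\nu(\dd z).
\end{align*}
Let $v(\cdot,\lambda):\RR_+\to\RR_+^d$ be the solution of
$\partial_tv=-\varphi(v)$, $v(0,\lambda)=\lambda$.

\begin{Def}\label{def_CBI}
A CBI process with parameters $(d,c,\beta,B,\nu,\mu)$ is a Markov process in
$\RR_+^d$ whose transition probabilities satisfy
\begin{equation}\label{laplace}
 \int\ee^{-\langle\lambda,y\rangle}P_t(x,\dd y)
 =\exp\Bigl\{-\langle x,v(t,\lambda)\rangle
   -\int_0^t\psi(v(s,\lambda))\,\dd s\Bigr\},\qquad x,\lambda\in\RR_+^d.
\end{equation}
\end{Def}

As in \cite{BLP}, define the matrices $\tB=(\tb_{i,j})$ and $D$ by
\[
 \tb_{i,j}=b_{i,j}+\int(z_i-\delta_{i,j})^+\mu_j(\dd z),\qquad
 De_j=\tB e_j-\int z\one_{\{\|z\|\geq1\}}\,\mu_j(\dd z),
\]
where $\delta_{i,j}$ is the Kronecker symbol. The integrals are finite by
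\eqref{adm}. Since $z_j=1\wedge z_j+(z_j-1)^+$, we have
\begin{equation}\label{phi}
 \varphi_j(\lambda)=c_j\lambda_j^2-\langle\tB e_j,\lambda\rangle
 +\int\bigl(\ee^{-\langle\lambda,z\rangle}-1+\langle\lambda,z\rangle\bigr)
  \mu_j(\dd z).
\end{equation}

\begin{Rem}
The existence and uniqueness of $v$ are elementary. By \eqref{adm} and
\eqref{phi}, $\varphi$ is locally Lipschitz on $\RR_+^d$, so
$\partial_tv=-\varphi(v^+)$ has a unique local solution. It stays in $\RR_+^d$,
because $\varphi_j(\lambda)\leq0$ when $\lambda_j=0$. It does not explode,
because \eqref{phi} gives $\partial_tv\leq\tB^\top v$. The existence of
probability measures satisfying \eqref{laplace} is known from \cite[Theorem
2.7]{DFS}, but we use it only to name the law of the solution. The arguments
below construct $P_t(x,\cdot)$ anew, as the law at time $t$ of the solution
started from $x$.
\proofend
\end{Rem}

\section{Weak solutions of the SDE as CBI processes}\label{sec_weak}

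Let $(\Omega,\cF,(\cF_t),\PP)$ satisfy the usual hypotheses. Suppose that it
carries a $d$-dimensional $(\cF_t)$-Brownian motion $W$ and a stationary
$(\cF_t)$-Poisson point process $p$ on the disjoint union of $U_d$ and $d$ copies
of $U_d\times(0,\infty)$. The characteristic measure of $p$ is $\nu(\dd z)$ on
$U_d$ and $\mu_j(\dd z)\,\dd u$ on the $j$-th copy. Denote the counting measures
of $p$ on these pieces by $M(\dd s,\dd z)$ and $N_j(\dd s,\dd z,\dd u)$, and the
compensated version of $N_j$ by $\tN_j$. No two atoms of these measures have the
same time coordinate. For stochastic integration we refer to \cite[Chapter
II]{IW}.

Let $\cY$ be the class of $\RR_+^d$-valued predictable processes whose paths are
almost surely locally integrable. For $Y\in\cY$ put
\begin{equation}\label{I}
\begin{aligned}
 I_t(Y)&=\int_0^tDY_s\,\dd s
   +\sum_{j=1}^de_j\int_0^t\sqrt{2c_jY_{s,j}}\,\dd W_{s,j}\\
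 &\quad+\sum_{j=1}^d\int_0^t\!\int_{\|z\|<1}\int_0^\infty
     z\one_{\{u\leq Y_{s,j}\}}\,\tN_j(\dd s,\dd z,\dd u)\\
 &\quad+\sum_{j=1}^d\int_0^t\!\int_{\|z\|\geq1}\int_0^\infty
     z\one_{\{u\leq Y_{s,j}\}}\,N_j(\dd s,\dd z,\dd u).
\end{aligned}
\end{equation}
By \eqref{adm}, this is a well-defined c\`adl\`ag semimartingale. Compensating the
last term shows that
\begin{equation}\label{drift}
 I_t(Y)-\int_0^t\tB Y_s\,\dd s\quad\text{is a local martingale.}
\end{equation}
All integrands vanish where $Y=0$, so $I_{t\wedge\tau}(Y)=I_t(Y\one_{[0,\tau]})$
for each stopping time $\tau$. Write $X_-$ for the process of left limits of $X$,
with $X_{0-}=X_0$. The SDE is
\begin{equation}\label{SDE}
 X_t=X_0+\beta t+\int_0^t\!\int_{U_d}z\,M(\dd s,\dd z)+I_t(X_-),\qquad t\geq0.
\end{equation}

\begin{Def}
A weak solution of \eqref{SDE} consists of a filtered probability space with $W$
and $p$ as above, and an adapted c\`adl\`ag $\RR_+^d$-valued process $X$ that
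satisfies \eqref{SDE} almost surely.
\end{Def}

\begin{Rem}
Equation \eqref{SDE} is equation (3.2) of \cite{BLP}, with the integrals split
according to the pieces on which $p$ lives, as in (5.1) there. The integrability
requirements (D4)(b)--(d) of \cite[Definition 3.1]{BLP} hold automatically, by
\eqref{adm} and the local boundedness of c\`adl\`ag paths.
\proofend
\end{Rem}

\begin{Thm}\label{thm_law}
Every weak solution of \eqref{SDE} is a CBI process with parameters
$(d,c,\beta,B,\nu,\mu)$. In particular, its law is determined by the law of
$X_0$.
\end{Thm}

\noindent\textbf{Proof.}
Fix $T>0$ and $\lambda\in\RR_+^d$. For $t\in[0,T]$ put $w_t=v(T-t,\lambda)$, so
that $\partial_tw_t=\varphi(w_t)$, and
\[
 F_t=\exp\Bigl\{-\langle w_t,X_t\rangle-\int_t^T\psi(w_s)\,\dd s\Bigr\}\in[0,1].
\]
By It\^o's formula and \eqref{drift}, $F_t-\int_0^tF_s\Gamma_s\,\dd s$ is a local
martingale, where
\begin{align*}
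 \Gamma_s&=\psi(w_s)-\langle\beta,w_s\rangle
   +\int\bigl(\ee^{-\langle w_s,z\rangle}-1\bigr)\nu(\dd z)\\
 &\quad+\sum_{j=1}^dX_{s,j}\Bigl[-\varphi_j(w_s)+c_jw_{s,j}^2
   -\langle\tB e_j,w_s\rangle
   +\int\bigl(\ee^{-\langle w_s,z\rangle}-1+\langle w_s,z\rangle\bigr)
    \mu_j(\dd z)\Bigr].
\end{align*}
The jump terms may be compensated here because, by \eqref{adm}, the integrals are
bounded in $s\in[0,T]$. The first line vanishes by the definition of $\psi$, and
the second by \eqref{phi}. Thus $F$ is a bounded local martingale, hence a
martingale, and
\[
 \EE\bigl(\ee^{-\langle\lambda,X_T\rangle}\,\big|\,\cF_t\bigr)=F_t
 =\int\ee^{-\langle\lambda,y\rangle}P_{T-t}(X_t,\dd y).
\]
Laplace transforms determine finite measures on $\RR_+^d$. Therefore the
conditional law of $X_T$ given $\cF_t$ is $P_{T-t}(X_t,\cdot)$.
\proofend

\section{CBI processes as strong solutions of the SDE}\label{sec_strong}

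We keep the filtered probability space and the noise of Section \ref{sec_weak},
and begin with a continuity property of $I$.

\begin{Lem}\label{lem_cont}
Let $Y,Y'\in\cY$, $t\geq0$ and $a=\EE\int_0^t|Y_s-Y'_s|\,\dd s$. Then
\[
 \EE|I_t(Y)-I_t(Y')|\leq C(a+\sqrt a).
\]
\end{Lem}

\noindent\textbf{Proof.}
For $y,y'\geq0$ and $k=1,2$ we have
\begin{equation}\label{basic}
 (\sqrt y-\sqrt{y'})^2\leq|y-y'|
 =\int_0^\infty\bigl|\one_{\{u\leq y\}}-\one_{\{u\leq y'\}}\bigr|^k\,\dd u.
\end{equation}
Subtract the expressions \eqref{I} for $Y$ and $Y'$. By \eqref{adm} and
\eqref{basic}, the first and the last term have first absolute moment at most
$Ca$. By the isometries, the two middle terms have second moment at most $Ca$.
\proofend

\begin{Def}
An input is an adapted c\`adl\`ag $\RR_+^d$-valued process with non-decreasing
coordinates. For an input $H$, for $Y\in\cY$ and $T>0$, the defect of the pair
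$(H,Y)$ is
\[
 \df_T(H,Y)=\EE\int_0^T\bigl|Y_s-(H_s+I_s(Y))^+\bigr|\,\dd s\in[0,\infty].
\]
\end{Def}

Equation \eqref{SDE} has the form $X=H+I(X_-)$, with the input
\begin{equation}\label{H}
 H_t=X_0+\beta t+\int_0^t\!\int_{U_d}z\,M(\dd s,\dd z).
\end{equation}
For any $\RR_+^d$-valued solution of $X=H+I(X_-)$, the pair $(H,X_-)$ has defect
zero, since a c\`adl\`ag path has only countably many jumps. The next lemma is the
stability inequality.

\begin{Lem}\label{lem_stab}
For all $T,\vare>0$ there is a finite $K$, depending only on $T$, $\vare$ and the
parameters, with the following property. If $H$, $H'$ and $H'-H$ are inputs and
$Y,Y'\in\cY$, then $X=H+I(Y)$ and $X'=H'+I(Y')$ satisfy
\begin{equation}\label{stab}
 \EE|(X_t-X'_t)^+|\leq\vare+K\bigl(\df_T(H,Y)+\df_T(H',Y')\bigr),
 \qquad t\in[0,T].
\end{equation}
In particular, if both defects vanish for all $T$, then almost surely
$X_t\leq X'_t$ for all $t$.
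\end{Lem}

\noindent\textbf{Proof.}
Let $\eta>0$. Constants that depend on $\eta$ are denoted by $K_\eta$. Since
$\int_0^\eta x^{-1}\dd x=\infty$, there is a continuous probability density
$\rho$ on $\RR$ that vanishes outside $[0,\eta]$ and satisfies
$x\rho(x)\leq\eta$. Put $f(x)=\int(x-r)^+\rho(r)\,\dd r$. Then $f''=\rho$, and
\[
 f=0\ \text{ on }(-\infty,0],\qquad 0\leq f'\leq1,\qquad x^+\leq f(x)+\eta.
\]
The remainder $R(x,h)=f(x+h)-f(x)-hf'(x)$ satisfies
\begin{equation}\label{R}
 0\leq R(x,h)\leq|h|\wedge K_\eta h^2.
\end{equation}

\smallskip
\emph{Step 1: It\^o's formula.}
Put $Z=X-X'$, $V=Y-Y'$ and $S=I(Y)-I(Y')$. Thus $Z=S-(H'-H)$ and $Z_0\leq0$. As
$f$ is non-decreasing, the input $H'-H$ can only lower $f(Z_{t,i})$. More
precisely, $R(x,h-a)\leq R(x,h)+af'(x)$ for $a\geq0$, so It\^o's formula gives
\[
 f(Z_{t,i})\leq\int_0^tf'(Z_{s-,i})\,\dd S_{s,i}
 +c_i\int_0^tf''(Z_{s,i})\Bigl(\sqrt{Y_{s,i}}-\sqrt{Y'_{s,i}}\Bigr)^2\dd s
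 +\sum_{0<s\leq t}R(Z_{s-,i},\Delta S_{s,i}).
\]
The jumps $\Delta S_s$ occur at those atoms $(s,z,u)$ of the measures $N_j$ for
which $u$ lies between $Y_{s,j}$ and $Y'_{s,j}$. This interval has length
$|V_{s,j}|$, and the jump equals $z\sgn V_{s,j}$. Compensate the last sum, which
is allowed by \eqref{R} and \eqref{adm}, and use \eqref{drift} and \eqref{basic}.
We obtain
\begin{equation}\label{ito}
 \sum_if(Z_{t,i})\leq L_t+\int_0^t\sum_{i,j}G_{i,j}(Z_{s,i},V_{s,j})\,\dd s,
\end{equation}
where $L$ is a local martingale with $L_0=0$, and, for $x,y\in\RR$,
\[
 G_{i,j}(x,y)=\tb_{i,j}\,yf'(x)
 +|y|\Bigl(\delta_{i,j}c_if''(x)+\int R(x,z_i\sgn y)\,\mu_j(\dd z)\Bigr).
\]

\smallskip
\emph{Step 2: bounds on $G_{i,j}$.}
If $i\ne j$, then $\tb_{i,j}=b_{i,j}+\int z_i\,\mu_j(\dd z)$ with $b_{i,j}\geq0$.
Since $0\leq f'\leq1$, for all $x$ and $y$,
\begin{equation}\label{off}
 G_{i,j}(x,y)=b_{i,j}\,yf'(x)
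  +|y|\int\bigl(f(x+z_i\sgn y)-f(x)\bigr)\mu_j(\dd z)\leq\tb_{i,j}\,y^+.
\end{equation}
Now let $i=j$, and let $y$ lie between $0$ and $x$. If $x\leq y\leq0$, then
$G_{i,i}(x,y)=0$, because $f$ vanishes on $(-\infty,0]$. If $0\leq y\leq x$, then
$yf''\leq\eta$ on $[x,\infty)$. Hence $yR(x,h)\leq\eta h^2\wedge xh$ for
$h\geq0$, and
\[
 G_{i,i}(x,y)\leq|\tb_{i,i}|\,x+\eta c_i
 +\eta\int_{\|z\|<1}z_i^2\,\mu_i(\dd z)+x\int_{\|z\|\geq1}z_i\,\mu_i(\dd z).
\]
The number $V^*_{s,j}=X_{s,j}^+-(X'_{s,j})^+$ lies between $0$ and $Z_{s,j}$, so
these bounds yield
\[
 \sum_{i,j}G_{i,j}(Z_{s,i},V^*_{s,j})\leq C(|Z_s^+|+\eta).
\]
It remains to replace $V^*$ by $V$. The function $G_{i,j}(x,\cdot)$ is linear on
each of the two closed half-lines. By \eqref{R} and \eqref{adm}, both slopes are
bounded by a constant $K_\eta$, uniformly in $x$. So this function is
$K_\eta$-Lipschitz, and
\begin{equation}\label{G}
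 \sum_{i,j}G_{i,j}(Z_{s,i},V_{s,j})\leq C(|Z_s^+|+\eta)+K_\eta q_s,
 \qquad q_s=|Y_s-X_s^+|+|Y'_s-(X'_s)^+|.
\end{equation}

\smallskip
\emph{Step 3: Gronwall's inequality.}
Let $Q=\EE\int_0^Tq_s\,\dd s$. This is the sum of the two defects, and we may
assume that it is finite. Choose stopping times $\tau_m\uparrow\infty$ such that
$L$ stopped at $\tau_m$ is a martingale and $|Z_s|\leq m$ for $s<\tau_m$. The
function $g(t)=\EE(|Z_t^+|\one_{\{t<\tau_m\}})$ is bounded. By \eqref{ito} and
\eqref{G}, for $t\leq T$,
\[
 g(t)\leq d\eta+\EE\sum_if(Z_{t\wedge\tau_m,i})
 \leq(d+CT)\eta+K_\eta Q+C\int_0^tg(s)\,\dd s.
\]
Hence $g(t)\leq\ee^{CT}\bigl((d+CT)\eta+K_\eta Q\bigr)$. Let $m\to\infty$, and
take $\eta$ so small that $\ee^{CT}(d+CT)\eta\leq\vare$. This proves
\eqref{stab}. The last assertion follows by letting $\vare\downarrow0$ and using
right continuity.
\proofend

\begin{Rem}
For $i\ne j$ and $y<0$, the jump term $|y|\int R(x,-z_i)\,\mu_j(\dd z)$ can be
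strictly positive. In the proof of Lemma 4.2 in the arXiv version of \cite{BLP},
the corresponding term for the small jumps is discarded as non-positive.
Combining it with the drift, as in \eqref{off}, avoids this step.
\proofend
\end{Rem}

\begin{Lem}\label{lem_exist}
If $H$ is an input with $\EE|H_T|<\infty$ for all $T$, then $X=H+I(X_-)$ has an
adapted c\`adl\`ag $\RR_+^d$-valued solution.
\end{Lem}

\noindent\textbf{Proof.}
For $n\in\NN$ let $\kappa_n(t)=k/n$ when $k/n<t\leq(k+1)/n$. Define
$Y^n\in\cY$ by $Y^n_0=0$ and
\[
 Y^n_t=\bigl(H_{t-}+I_{\kappa_n(t)}(Y^n)\bigr)^+,\qquad t>0.
\]
This is an explicit recursion in $k$, because $I_{k/n}(Y^n)$ involves $Y^n$ only
on $[0,k/n]$. Put $X^n=H+I(Y^n)$, and fix $T>0$.

Lemma \ref{lem_cont} with $Y'=0$ and the bound $\sqrt a\leq1+a$ give
\[
 \EE|Y^n_t|\leq\EE|H_T|+C+C\int_0^{\kappa_n(t)}\EE|Y^n_s|\,\dd s,
 \qquad 0<t\leq T.
\]
By induction on $k$, the left side is bounded on $[0,T]$. By Gronwall's
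inequality, it is at most a constant $A$ that does not depend on $n$. Lemma
\ref{lem_cont} with $Y=Y^n$ and $Y'=Y^n\one_{[0,\kappa_n(t)]}$ now shows that
\[
 \df_T(H,Y^n)\leq\int_0^T\EE\bigl|I_t(Y^n)-I_{\kappa_n(t)}(Y^n)\bigr|\,\dd t
 \leq CT\bigl(A/n+\sqrt{A/n}\bigr)\longrightarrow0.
\]

We have $|Y^n-Y^m|\leq|Y^n-(X^n)^+|+|X^n-X^m|+|(X^m)^+-Y^m|$. Applying Lemma
\ref{lem_stab} with $H'=H$, in both orders, we get for every $\vare>0$
\[
 \EE\int_0^T|Y^n_t-Y^m_t|\,\dd t
 \leq2T\vare+(1+2TK)\bigl(\df_T(H,Y^n)+\df_T(H,Y^m)\bigr).
\]
So $(Y^n)$ is a Cauchy sequence of predictable processes in
$L^1([0,T]\times\Omega)$, for every $T$. Let $Y\in\cY$ be its limit, and put
$X=H+I(Y)$. By Lemma \ref{lem_cont}, $\sup_{t\leq T}\EE|X^n_t-X_t|\to0$. Hence
$\df_T(H,Y)=\lim_n\df_T(H,Y^n)=0$ for all $T$.

The pair $(0,0)$ also has defect zero. Comparing it with $(H,Y)$ by Lemma
\ref{lem_stab} gives $X\geq0$. Thus $Y=X^+=X=X_-$ almost everywhere with respect
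to $\dd t\otimes\PP$. By Lemma \ref{lem_cont} and right continuity,
$I(Y)=I(X_-)$, that is, $X=H+I(X_-)$.
\proofend

\medskip
Suppose now that only a probability space is given, with $W$, $p$ and an
$\RR_+^d$-valued random vector $\xi$, the three being independent. The augmented
filtration $(\cF^{\xi,W,p}_t)$ that they generate satisfies the usual hypotheses,
and $W$ and $p$ are a Brownian motion and a Poisson point process with respect to
it.

\begin{Def}
A strong solution of \eqref{SDE} with initial value $\xi$ is a c\`adl\`ag
$\RR_+^d$-valued solution that is adapted to $(\cF^{\xi,W,p}_t)$ and has
$X_0=\xi$ almost surely.
\end{Def}

\begin{Thm}\label{thm_main}
Let $(d,c,\beta,B,\nu,\mu)$ be admissible.
\begin{enumerate}
\item[\textup{(i)}] Let $X$ and $X'$ be weak solutions of \eqref{SDE} on the same
 filtered probability space and with the same $W$ and $p$, where $\beta$ is
 replaced by some $\beta'\geq\beta$ in the equation for $X'$. If $X_0\leq X'_0$
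 almost surely, then almost surely $X_t\leq X'_t$ for all $t$. In particular,
 pathwise uniqueness holds.
\item[\textup{(ii)}] If \eqref{moment} holds and $\EE\|\xi\|<\infty$, then
 \eqref{SDE} has a pathwise unique strong solution with initial value $\xi$. This
 solution is a CBI process with parameters $(d,c,\beta,B,\nu,\mu)$.
\item[\textup{(iii)}] If \eqref{moment} holds, then \eqref{SDE} has a weak
 solution for each initial law on $\RR_+^d$ with finite first moment. It is
 unique in law, and every weak solution is a CBI process with these parameters.
\end{enumerate}
\end{Thm}

\noindent\textbf{Proof.}
(i) The inputs \eqref{H} of $X$ and $X'$ differ by
$H'_t-H_t=X'_0-X_0+(\beta'-\beta)t$, which is an input. The pairs $(H,X_-)$ and
$(H',X'_-)$ have defect zero, so Lemma \ref{lem_stab} applies. For pathwise
uniqueness take $\beta'=\beta$ and exchange $X$ and $X'$.

(ii) Work with the filtration $(\cF^{\xi,W,p}_t)$. The input \eqref{H} with
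$X_0=\xi$ satisfies
$\EE|H_T|=\EE|\xi|+T|\beta|+T\int|z|\,\nu(\dd z)<\infty$. Lemma \ref{lem_exist}
gives a strong solution. It is pathwise unique by (i), and it is a CBI process by
Theorem \ref{thm_law}.

(iii) Apply (ii) to independent $\xi$, $W$ and $p$, with $\xi$ having the given
law, and use Theorem \ref{thm_law}.
\proofend

\section{Removing the moment conditions}\label{sec_moment}

The moment assumptions served only to make $H$ integrable, and truncation
disposes of them. For deterministic initial values, a version without
\eqref{moment} is stated in Friesen et al.\ \cite[Section 3]{FJR}.

\begin{Thm}
Lemma \ref{lem_exist} holds for every input. Consequently, parts \textup{(ii)}
and \textup{(iii)} of Theorem \ref{thm_main} hold without \eqref{moment} and
without any moment assumption on the initial value.
\end{Thm}

\noindent\textbf{Proof.}
For a stopping time $\tau$, replace $\tau_m$ by $\tau_m\wedge\tau$ in Step 3 of
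the proof of Lemma \ref{lem_stab}. This gives
\begin{equation}\label{stopped}
 \EE\bigl(|(X_t-X'_t)^+|\one_{\{t<\tau\}}\bigr)
 \leq\vare+K\EE\int_0^{T\wedge\tau}q_s\,\dd s,\qquad t\leq T.
\end{equation}
For $k\in\NN$, let $H^k$ be the bounded input with coordinates $H_{t,i}\wedge k$,
and let $X^k$ be the corresponding solution from Lemma \ref{lem_exist}. The
stopping times $\sigma_k=\inf\{t:|H_t|>k\}$ increase to infinity. If $l>k$, then
$H^k=H^l=H$ on $[0,\sigma_k)$, so $H^k+I(X^l_-)=X^l$ there. Hence, for the pairs
$(H^k,X^k_-)$ and $(H^k,X^l_-)$, we have $q_s=0$ for almost all $s<\sigma_k$.
Inequality \eqref{stopped} with $\tau=\sigma_k$, used in both orders, gives
$X^k=X^l$ on $[0,\sigma_k)$. We can therefore define $X=X^k$ on $[0,\sigma_k)$.
Then $I(X_-)=I(X^k_-)$ on $[0,\sigma_k]$ for each $k$, and so $X=H+I(X_-)$.
\proofend

\end{document}
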